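\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E_\eps}
\newcommand{\D}{\mathcal D_\eps}
\newcommand{\U}{\mathcal U}
\newcommand{\Ent}{\mathcal H}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\W}{\mathbf W}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of exponential stability in a thin-film equation]
{A short proof of global exponential stability in a thin-film equation with second-order diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

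\begin{document}

\begin{abstract}
We consider the confined thin-film equation on the real line, perturbed by a small second-order diffusion of arbitrary sign. Parsch has shown that its gradient-flow solutions approach a unique steady state exponentially in $L^1$, at a rate close to that of the unperturbed equation. We give a short proof of this theorem which needs no Lyapunov functional besides the energy. Written in the mass variable, the inequality between energy and dissipation comes down to completing a square. The proof uses fewer assumptions on the diffusion, and it yields convergence in $H^1$ at exactly the unperturbed rate, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains a short proof of global exponential equilibration for probability densities $\rho$ on $\R$ that evolve by
\begin{equation}\label{eq:tf}
\partial_t\rho=-(\rho\,\rho_{xxx})_x+\lambda(\rho\,x)_x+\eps\,(\rho\,h'(\rho)_x)_x .
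\end{equation}
Here $\lambda>0$ is fixed, $\eps>0$ is small, and $h$ is subject to Hypothesis \ref{hyp} below. Equations of this kind describe the height of a thin layer of viscous liquid; their analysis goes back to \cite{BF}. As in \cite{O,MMS}, we regard \eqref{eq:tf} as the Wasserstein gradient flow of
\[
\E(\rho)=\int_\R\Big[\frac12\rho_x^2+\frac\lambda2x^2\rho+\eps h(\rho)\Big]\dd x,
\]
with $\E(\rho)=+\infty$ unless $\rho\in H^1(\R)$.

The Dirichlet integral is not geodesically convex \cite{CS}, so a rate of convergence cannot be read off from the general theory in \cite{AGS}. For $\eps=0$, Carrillo and Toscani \cite{CT} obtained one by showing that the entropy of a porous medium equation decays along \eqref{eq:tf} at rate $2\lambda$. Convergence in $H^1$ was proven by Carlen and Ulusoy \cite{CU}, and decay of the energy at rate $2\lambda$ by Matthes, McCann and Savar\'e \cite{MMS}.

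The theorem for small $\eps>0$ is due to Parsch \cite[Theorem 1.5]{P}: the minimizer $\bar\rho$ of $\E$ is unique, and $\|\rho(t)-\bar\rho\|_{L^1}^2$ decays at rate $2\lambda-C\eps$. That proof adapts the entropy of \cite{CT} to $\bar\rho$. It estimates three derivatives of $\sqrt{\bar\rho}$ up to the free boundary, extends $-\sqrt{\bar\rho}$ to a uniformly convex potential, and controls the resulting remainder by three separate functional inequalities. More recently, Gnann and Ibrahim \cite{GI} have treated $h(r)=r^4/12$ and $\eps=1$, a case covered neither in \cite{P} nor here, for initial data close to the steady state.

\subsection{The pressure in the mass variable}
We show that $\E$ itself decays. Setting $G(r):=rh'(r)-h(r)$, we introduce the pressure $p$ and the field $v$ by
\begin{equation}\label{eq:p}
p:=\frac12\rho_x^2-\rho\,\rho_{xx}+\eps G(\rho),\qquad p_x+\lambda x\rho=\rho\,v .
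\end{equation}
Then \eqref{eq:tf} reads $\partial_t\rho=(\rho v)_x$, and the energy is formally dissipated at the rate $\D(\rho):=\int\rho v^2\dd x$. Our goal is the inequality
\begin{equation}\label{eq:PL}
\D(\rho)\ge2\lambda\,\big(\E(\rho)-\E(\bar\rho)\big).
\end{equation}

Let $w$ and $P$ stand for $\frac23\rho^{3/2}$ and $p$, regarded as functions of the mass $m=\int_{-\infty}^x\rho$. Whatever the support of $\rho$ is, both lie in $H^1_0(0,1)$, and they are related by a semilinear equation of second order. Let $\bar w,\bar P$ be the functions that belong to $\bar\rho$. For $\eps=0$ the quotient $\theta=\bar w/\bar P$ is constant, and a maximum principle shows that it is almost constant for small $\eps$. With
\[
z:=w-\bar w,\qquad \varphi:=\theta P-w,
\]
testing the equation for $z$ with $\varphi$ leads to
\[
\frac{\D(\rho)}{2\lambda}-\big(\E(\rho)-\E(\bar\rho)\big)\ge\int_0^1\Big[\Big(\frac34-C\eps\Big)(\varphi')^2+\Big(\frac14-C\eps\Big)(z')^2\Big]\dd m .
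\]
Every error term is handled by Hardy's inequality. Since the errors are absorbed by the two squares, they do not affect the rate.

Several ingredients are borrowed. The test with $\varphi$ discards a non-negative term, which for $\eps=0$ is the one discarded in \cite{CT}. The idea of building the comparison on the perturbed minimizer comes from \cite{P}; our bound on $\theta$ replaces \cite[Section 3.2]{P}. Mass coordinates have been used for thin films before, see e.g.\ \cite{OM,GI}, and the positivity of the stationary pressure is what gives the spectral gap in \cite{GI}. The variations in Section \ref{sec:scheme} are those of \cite{JKO,MMS}. The passage from \eqref{eq:PL} to discrete decay uses De Giorgi's variational interpolation \cite[Chapter 3]{AGS}; see \cite{DMP} for related results in metric spaces. Our contribution is the proof of \eqref{eq:PL}.

\subsection{Assumptions and main results}

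\begin{hypothesis}\label{hyp}
The function $h\in C^2([0,\infty[)$ satisfies $h(0)=h'(0)=0$ and, with some constant $A$,
\[
|h''(r)|\le A\min\{1,\sqrt r\}\qquad\text{for all }r\ge0 .
\]
\end{hypothesis}

\begin{remark}
This is implied by \cite[Hypothesis 1.1]{P}, which in addition requires decay of $h''$ at infinity and a bound on $h^{(4)}$.
\end{remark}

The solutions under consideration are the same as in \cite{P}. Given $\rho_0\in\Pt(\R)\cap H^1(\R)$ and $\tau>0$, let $\rho_n$ be a minimizer of
\begin{equation}\label{eq:JKO}
\rho\mapsto\E(\rho)+\frac1{2\tau}\W^2(\rho,\hat\rho)
\end{equation}
with $\hat\rho=\rho_{n-1}$, for $n=1,2,\dots$, and put $\rho^\tau(t):=\rho_{\lceil t/\tau\rceil}$. A curve $\rho$ is a \emph{minimizing movement} from $\rho_0$ if, along some sequence $\tau\to0$, we have $\rho^\tau(t)\to\rho(t)$ narrowly for every $t\ge0$. The following statement corresponds to \cite[Theorem 1.3]{P}. We reprove it only to keep the paper self-contained.

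\begin{theorem}[Existence]\label{thm:ex}
Let $\eps>0$. Every $\rho_0\in\Pt(\R)\cap H^1(\R)$ is the initial value of a minimizing movement. Each minimizing movement is $\W$-continuous, belongs to $L^2_{loc}([0,\infty[,H^2(\R))$, and satisfies for all $\zeta\in C_c^\infty(]0,\infty[\times\R)$
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\R\Big[\rho\,\partial_t\zeta+(\rho\,\zeta_x)_x\Big(-\rho_{xx}+\frac\lambda2x^2+\eps h'(\rho)\Big)\Big]\dd x\dd t=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Exponential convergence]\label{thm:main}
There are $\bar\eps>0$ and $C<\infty$, depending only on $\lambda$ and $A$, with the following properties for $0<\eps<\bar\eps$.
\begin{itemize}
\item The energy $\E$ has exactly one minimizer $\bar\rho$.
\item Every minimizing movement from any $\rho_0\in\Pt(\R)\cap H^1(\R)$ satisfies, for all $t\ge0$,
\begin{align}
\E(\rho(t))-\E(\bar\rho)&\le\big(\E(\rho_0)-\E(\bar\rho)\big)\,e^{-2\lambda t},\label{eq:Edecay}\\
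\|\rho(t)-\bar\rho\|_{L^1(\R)}^2+\|\rho(t)-\bar\rho\|_{H^1(\R)}^2&\le C\,\big(\E(\rho_0)-\E(\bar\rho)\big)\,e^{-2\lambda t}.\label{eq:Ndecay}
\end{align}
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} contains \cite[Theorem 1.5]{P}. The rate $2\lambda$ cannot be improved, see Remark \ref{rem:sharp}.

\subsection{Outline}
Section \ref{sec:scheme} collects the standard facts on the scheme \eqref{eq:JKO}. Its last subsection proves Theorem \ref{thm:ex} and is not used afterwards. In Section \ref{sec:min} we pass to the mass variable, estimate $\theta$, and show that the minimizer is unique. In Section \ref{sec:conv} we prove \eqref{eq:PL} and deduce Theorem \ref{thm:main}.

\subsection{Notations}
We write $\Pt(\R)$ for the probability measures with finite second moment, $\W$ for the quadratic Wasserstein distance, and $\|\cdot\|_q$ for the norm of $L^q(\R)$. For functions of $m\in\,]0,1[$, a prime denotes the derivative and $\|\cdot\|$ the norm of $L^2(0,1)$; integrals without limits refer to this variable. With $d(m):=\min\{m,1-m\}$, Hardy's inequality states that
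\begin{equation}\label{eq:Hardy}
2\|f\|\le\|f/d\|\le2\|f'\|\qquad\text{for }f\in H^1_0(0,1).
\end{equation}
The letter $C$ denotes positive constants that depend only on $\lambda$ and $A$, and ``small $\eps$'' refers to a threshold in $]0,1]$ with the same dependence.

\section{The minimizing movement scheme}\label{sec:scheme}

\subsection{Basic properties of the energy}
Integrating $(|f|^{3/2})_x$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:GN}
\|f\|_\infty^3\le\|f\|_1\|f_x\|_2^2\qquad\text{for }f\in L^1(\R)\cap H^1(\R).
\end{equation}
As $|h(r)|\le Ar^{5/2}$, we get $\|h(\rho)\|_1\le A\|\rho_x\|_2$ for probability densities, and so
\begin{equation}\label{eq:coercive}
\E(\rho)\ge\frac14\|\rho_x\|_2^2+\frac\lambda2\int_\R x^2\rho\dd x-\eps^2A^2 .
\end{equation}
A sequence of bounded energy is therefore tight, and bounded in $L^\infty$ and $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^1$ and $L^2$. Along it, the $h$-term converges, since $h$ is locally Lipschitz, while the other terms of $\E$ and the distance $\W(\cdot,\hat\rho)$ are lower semi-continuous. Thus $\E$ is narrowly lower semi-continuous with narrowly compact sublevels, and both $\E$ and \eqref{eq:JKO} attain their minima.

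\subsection{Analysis of one step}
We call $\rho$ \emph{regular} if $\rho\in\Pt(\R)\cap H^2(\R)$ and \eqref{eq:p} holds in the sense of distributions for some $v\in L^2(\rho\dd x)$. For such $\rho$, the dissipation $\D(\rho)=\int_\R\rho v^2\dd x$ is well defined.

\begin{lemma}[Euler--Lagrange equation]\label{lem:step}
Let $\hat\rho\in\Pt(\R)\cap H^1(\R)$ and $\tau>0$. Every minimizer $\rho$ of \eqref{eq:JKO} is regular, and $\D(\rho)=\W^2(\rho,\hat\rho)/\tau^2$.
\end{lemma}

\begin{proof}
Let $\rho^s$ solve the heat equation $\partial_s\rho^s=\rho^s_{xx}$ with $\rho^0=\rho$. Then $\E(\rho^s)$ is continuous at $s=0$, and for $s>0$
\[
\frac{\mathrm d}{\mathrm ds}\E(\rho^s)=-\|\rho^s_{xx}\|_2^2+\lambda-\eps\int_\R h''(\rho^s)(\rho^s_x)^2\dd x .
\]
The norms $\|\rho^s_x\|_2$ and $\|\rho^s_{xx}\|_2$ do not increase with $s$. Integrating in $s$ and using the minimality of $\rho$, we find
\begin{equation}\label{eq:H2}
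\|\rho^s_{xx}\|_2^2\le\lambda+\eps A\|\rho_x\|_2^2+\frac{\W^2(\rho^s,\hat\rho)-\W^2(\rho,\hat\rho)}{2s\tau}.
\end{equation}
The numerator is at most $2s$: add an independent centered Gaussian of variance $2s$ to the first component of an optimal coupling of $\rho$ and $\hat\rho$. Letting $s\to0$ gives $\rho\in H^2(\R)$.

Now let $T$ be the optimal map from $\rho$ to $\hat\rho$, let $\xi\in C_c^\infty(\R)$, and put $J=1+s\xi_x$ for small $|s|$. At the push-forward of $\rho$ under $x\mapsto x+s\xi(x)$, the functional \eqref{eq:JKO} is at most
\[
\int_\R\Big[\frac{\big((\rho/J)_x\big)^2}{2J}+\frac\lambda2(x+s\xi)^2\rho+\eps Jh(\rho/J)+\frac{(x+s\xi-T)^2}{2\tau}\rho\Big]\dd x,
\]
with equality for $s=0$. So the derivative of this integral vanishes at $s=0$. After one integration by parts, this means
\[
\int_\R\Big[-p\,\xi_x+\lambda x\rho\,\xi+\frac{x-T}{\tau}\rho\,\xi\Big]\dd x=0,
\]
which is \eqref{eq:p} with $v=(T-x)/\tau$.
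\end{proof}

\subsection{Convergence to a weak solution}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By minimality, $\E(\rho_n)\le\E(\rho_0)$ and $\sum_n\W^2(\rho_n,\rho_{n-1})\le K\tau$, where $K$ denotes constants independent of $\tau$. Hence $\W^2(\rho^\tau(s),\rho^\tau(t))\le K(|t-s|+\tau)$. The Arzel\`a--Ascoli theorem, in the form \cite[Proposition 3.3.1]{AGS}, shows that minimizing movements exist and are $\W$-continuous. By the compactness noted after \eqref{eq:coercive} and dominated convergence, $\rho^\tau\to\rho$ in $L^2([0,t_1]\times\R)$ for every $t_1$.

The entropy $\Ent(\rho)=\int_\R\rho\log\rho\dd x$ is bounded and lower semi-continuous on sublevels of $\E$. The heat flow obeys the variational inequality $\W^2(\rho^s,\hat\rho)-\W^2(\rho,\hat\rho)\le2s\,(\Ent(\hat\rho)-\Ent(\rho^s))$, see \cite[Theorems 11.1.4 and 11.2.8]{AGS}. With this, \eqref{eq:H2} yields
\[
\tau\|(\rho_n)_{xx}\|_2^2\le K\tau+\Ent(\rho_{n-1})-\Ent(\rho_n).
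\]
Summing over $n$, we see that $\rho^\tau\to\rho$ weakly in $L^2(0,t_1;H^2)$, and by interpolation strongly in $L^2(0,t_1;H^1)$. So the pressures $p^\tau$ converge to $p$ as distributions.

Finally, $\rho_{n-1}$ is the push-forward of $\rho_n$ under $x\mapsto x+\tau v(x)$. Taylor's formula and \eqref{eq:p} give, for $t>\tau$ and $n=\lceil t/\tau\rceil$,
\[
\Big|\int_\R\Big[\zeta\,\frac{\rho^\tau(t-\tau)-\rho^\tau(t)}\tau+p^\tau\zeta_{xx}-\lambda x\rho^\tau\zeta_x\Big]\dd x\Big|\le\frac{\sup|\zeta_{xx}|}{2\tau}\,\W^2(\rho_n,\rho_{n-1}).
\]
The time integral of the right-hand side is $O(\tau)$. In the limit we obtain $\iint[\rho\,\partial_t\zeta+p\,\zeta_{xx}-\lambda x\rho\,\zeta_x]\dd x\dd t=0$, which is \eqref{eq:weak} after integration by parts.
\end{proof}

\section{The minimizer of the energy}\label{sec:min}

\subsection{The mass variable}
For regular $\rho$, let $X:\,]0,1[\,\to\R$ be the inverse distribution function. It is strictly increasing and pushes Lebesgue measure forward to $\rho$. We set
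\[
r:=\rho\circ X,\qquad w:=\frac23r^{3/2},\qquad P:=p\circ X .
\]
The nonlinearity enters through the function $k$ defined by $k(0)=0$ and $k(s)=h(a)/a$ for $s=\frac23a^{3/2}>0$. Since $G'(a)=ah''(a)$, we have $|G(a)|\le\frac25Aa^{5/2}$. Hence
\[
k'(s)=\frac{G(a)}{a^{5/2}}\qquad\text{and}\qquad\big(sk'(s)\big)'=\frac23\Big(\frac{h''(a)}{\sqrt a}-\frac{G(a)}{a^{5/2}}\Big)
\]
are both bounded by $A$ in modulus. Writing $\bar s\,(k'(s)-k'(\bar s))=[sk'(s)-\bar sk'(\bar s)]-(s-\bar s)k'(s)$, we conclude that
\begin{equation}\label{eq:k}
|k'(s)|\le A,\qquad|k'(s)-k'(\bar s)|\le2A\,\frac{|s-\bar s|}{\bar s}\qquad\text{for all }s,\bar s>0 .
\end{equation}

\begin{lemma}[Change of variables]\label{lem:mass}
Let $\rho$ be regular. Then $w,P\in H_0^1(0,1)$ and $P/r\in L^1(0,1)$. The open set $\Omega:=\{r>0\}$ has full measure, $P$ vanishes outside $\Omega$, and $w\in C^2(\Omega)$ solves
\begin{equation}\label{eq:w}
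-w''+\eps k'(w)=\frac{2P}{3rw}\qquad\text{in }\Omega .
\end{equation}
Moreover, $\D(\rho)=\|P'+\lambda X\|^2$, and with $\U(w):=\int[\frac12(w')^2+\eps k(w)]$ we have
\begin{equation}\label{eq:identity}
\frac{\D(\rho)}{2\lambda}-\E(\rho)=\frac{\|P'\|^2}{2\lambda}-\int\frac Pr-\U(w).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:p}, $p\in W^{1,1}(\R)$; we always use its continuous representative. It follows that $\rho$ is $C^2$ where it is positive. If $\rho(x_0)=0$, then $\rho_x(x_0)=0$ and also $p(x_0)=0$. Otherwise $|\rho\rho_{xx}|$ would be bounded away from zero near $x_0$, which is impossible as $\rho=O(|x-x_0|)$ and $\rho_{xx}\in L^2$.

If $f\in W^{1,1}(\R)$ and $f_x=\rho g$ with $g\in L^2(\rho\dd x)$, then
\[
f(X(m))=\int_{-\infty}^{X(m)}\rho g\dd x=\int_0^mg\circ X,
\]
so $f\circ X\in H_0^1(0,1)$, with derivative $g\circ X$. Taking $f=\frac23\rho^{3/2}$ and $f=p$, we obtain $w,P\in H^1_0(0,1)$ and
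\[
w'=\frac{\rho_x}{\sqrt\rho}\circ X,\qquad P'+\lambda X=v\circ X .
\]
In particular $\E(\rho)=\U(w)+\frac\lambda2\|X\|^2$ and $\D(\rho)=\|P'+\lambda X\|^2$. The set $\Omega$ has full measure because $\{\rho=0\}$ carries no mass. On $\Omega$, the map $X$ is $C^1$ with $X'=1/r$. Thus $r^{5/2}w''=(\rho\rho_{xx}-\frac12\rho_x^2)\circ X$, which is \eqref{eq:w}. Finally, $p$ and $xp_x$ are integrable on $\R$, so $P/r\in L^1(0,1)$ and
\[
\int P'X=\int_\R xp_x\dd x=-\int_\R p\dd x=-\int\frac Pr .
\]
Expanding $\|P'+\lambda X\|^2$ now gives \eqref{eq:identity}.
\end{proof}

\subsection{The stationary pressure}
Let $\bar\rho$ be any minimizer of $\E$; the associated functions are marked with a bar. Since $\bar\rho$ minimizes \eqref{eq:JKO} for $\hat\rho=\bar\rho$, it is regular with $\D(\bar\rho)=0$. So $\bar P'=-\lambda\bar X$ is strictly decreasing, and therefore $\bar P>0$ in $]0,1[$. By Lemma \ref{lem:mass}, also $\bar r>0$ in $]0,1[$, and there
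\begin{equation}\label{eq:stat}
-\bar P''=\frac\lambda{\bar r},\qquad-\bar w''+\eps k'(\bar w)=\frac2{3\theta\bar r},\qquad\text{where }\theta:=\frac{\bar w}{\bar P}.
\end{equation}

\begin{lemma}\label{lem:theta}
Let $\theta_0:=\sqrt{2/(3\lambda)}$. For small $\eps$, we have in $]0,1[$
\[
|\theta-\theta_0|\le C\eps,\qquad|\theta'|\le\frac{C\eps}d,\qquad\bar w\ge\frac dC .
\]
In particular, $\int1/\bar r\le C\int d^{-2/3}\le C$.
\end{lemma}

\begin{proof}
Comparison with a fixed density shows $\E(\bar\rho)\le C$, so $\bar r\le C$ by \eqref{eq:GN} and \eqref{eq:coercive}. Thus $-\bar P''\ge1/C$. As $\bar P$ vanishes at $0$ and $1$, this gives
\begin{equation}\label{eq:Pbar}
\bar P\ge d/C\qquad\text{and, by concavity,}\qquad|\bar P'|\le\bar P/d .
\end{equation}
By \eqref{eq:stat} and the choice of $\theta_0$, the function $g:=\bar w-\theta_0\bar P$ satisfies
\[
\Big|g''-\frac{\lambda\theta_0}{\bar r\bar w}\,g\Big|=\eps|k'(\bar w)|\le A\eps,\qquad g(0)=g(1)=0 .
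\]
We claim that $|g'|\le A\eps$. Let $g'(m)\neq0$. After changing the sign of $g$ and reflecting the interval if necessary, $g(m)\ge0$ and $g'(m)>0$. Because $g(1)=0$, there is a first zero $m_1\in\,]m,1[$ of $g'$. On $[m,m_1]$ we have $g\ge0$, hence $g''\ge-A\eps$, and $g'(m)\le A\eps$ follows.

Consequently $|g|\le A\eps d$. Since $\theta-\theta_0=g/\bar P$, the bounds on $\theta$ and $\theta'$ follow from \eqref{eq:Pbar}. For small $\eps$ they imply $\bar w=\theta\bar P\ge d/C$.
\end{proof}

\subsection{Uniqueness}
The next estimate shows that $\bar\rho$ is the only minimizer. It also takes the place of a Csisz\'ar--Kullback inequality.

\begin{lemma}\label{lem:norm}
For small $\eps$ and all $\rho\in\Pt(\R)\cap H^1(\R)$,
\[
\|\rho-\bar\rho\|_{L^1(\R)}^2+\|\rho-\bar\rho\|_{H^1(\R)}^2\le C\,\big(\E(\rho)-\E(\bar\rho)\big).
\]
\end{lemma}

\begin{proof}
The density $\bar\rho$ vanishes outside the interval $\bar X(]0,1[)$, whose length is $\ell=\int1/\bar r\le C$. So $f:=\rho-\bar\rho$ is non-negative outside this interval, and $f\ge-\sqrt\ell\,\|f_x\|_2$ inside. As $f$ has integral zero, $\|f\|_1=2\|f_-\|_1\le C\|f_x\|_2$. With \eqref{eq:GN} we get $\|f\|_2^2\le\|f\|_1\|f\|_\infty\le C\|f_x\|_2^2$. By minimality of $\bar\rho$ and $|h''|\le A$,
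\[
\E(\rho)-\E(\bar\rho)\ge\E(\rho)+\E(\bar\rho)-2\,\E\Big(\frac{\rho+\bar\rho}2\Big)\ge\frac14\|f_x\|_2^2-\frac{\eps A}4\|f\|_2^2\ge\frac18\|f_x\|_2^2
\]
if $\eps$ is small.
\end{proof}

\section{Exponential convergence}\label{sec:conv}

\subsection{Proof of the functional inequality}

\begin{proposition}\label{prop:PL}
For small $\eps$, inequality \eqref{eq:PL} holds for every regular $\rho$.
\end{proposition}

\begin{proof}
Put $q:=P-\bar P$, $z:=w-\bar w$ and $\varphi:=\theta P-w$, so that $\theta q=\varphi+z$. We subtract from \eqref{eq:identity} the same identity for $\bar\rho$. Since $\int\bar P'q'=\lambda\int q/\bar r$ by \eqref{eq:stat}, the result is
\begin{equation}\label{eq:deficit}
\frac{\D(\rho)}{2\lambda}-\big(\E(\rho)-\E(\bar\rho)\big)=\frac{\|q'\|^2}{2\lambda}+\int P\Big(\frac1{\bar r}-\frac1r\Big)-\big(\U(w)-\U(\bar w)\big)=I_1+I_2+I_3,
\end{equation}
where, according to the splitting $P=w/\theta+\varphi/\theta$,
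\[
I_1=\frac{\|q'\|^2}{2\lambda},\qquad I_2=\int\frac w\theta\Big(\frac1{\bar r}-\frac1r\Big)-\big(\U(w)-\U(\bar w)\big),\qquad I_3=\int\frac\varphi\theta\Big(\frac1{\bar r}-\frac1r\Big).
\]
All integrals converge absolutely, as $1/\bar r$, $w/r$ and $P/r$ are integrable and $1/\theta$ is bounded.

\emph{The term $I_1$.} Lemma \ref{lem:theta} and \eqref{eq:Hardy} show that $\theta q$, and hence $\varphi$, belongs to $H^1_0(0,1)$, with $\|(\theta q)'\|\le(\theta_0+C\eps)\|q'\|$. Because $\frac1{2\lambda}=\frac34\theta_0^2$, this means
\begin{equation}\label{eq:I1}
I_1\ge\Big(\frac34-C\eps\Big)\|\varphi'+z'\|^2 .
\end{equation}

\emph{The term $I_2$.} From \eqref{eq:k}, $\bar w\ge d/C$ and \eqref{eq:Hardy} we obtain
\begin{equation}\label{eq:errors}
\|k'(w)-k'(\bar w)\|\le C\|z'\|,\qquad\int\big|k(w)-k(\bar w)-k'(\bar w)z\big|\le A\int\frac{z^2}{\bar w}\le C\|z'\|^2 .
\end{equation}
The second bound and the equation for $\bar w$ in \eqref{eq:stat}, tested with $z$, give
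\[
\U(w)-\U(\bar w)\le\int\frac{2z}{3\theta\bar r}+\Big(\frac12+C\eps\Big)\|z'\|^2 .
\]
Using $\bar r/r=(\bar w/w)^{2/3}$ and then the inequality of arithmetic and geometric means, we get
\begin{equation}\label{eq:I2}
I_2\ge\int\frac{w+2\bar w-3w^{1/3}\bar w^{2/3}}{3\theta\bar r}-\Big(\frac12+C\eps\Big)\|z'\|^2\ge-\Big(\frac12+C\eps\Big)\|z'\|^2 .
\end{equation}

\emph{The term $I_3$.} The difference of the equations for $w$ and $\bar w$ can be written as
\[
\frac1\theta\Big(\frac1{\bar r}-\frac1r\Big)=\frac32z''-\frac32\eps\big(k'(w)-k'(\bar w)\big)+\frac{\varphi}{\theta rw}\qquad\text{in }\Omega .
\]
We test it with $\varphi_\delta:=\operatorname{sgn}(\varphi)\,(|\varphi|-\delta)_+$, $\delta>0$. This function has compact support in $\Omega$, since $\varphi$ is continuous and vanishes on $[0,1]\setminus\Omega$. So there are no boundary terms, and the last term can be dropped because $\varphi\varphi_\delta\ge0$. As $\delta\to0$, we have $\varphi_\delta\to\varphi$ in $H^1_0(0,1)$ and $|\varphi_\delta|\le|\varphi|$. By dominated convergence and \eqref{eq:errors},
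\begin{equation}\label{eq:I3}
I_3\ge-\frac32\int\varphi'z'-C\eps\|\varphi'\|\|z'\| .
\end{equation}

In the sum of \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3}, the terms $\pm\frac32\int\varphi'z'$ cancel, and
\[
I_1+I_2+I_3\ge\Big(\frac34-C\eps\Big)\|\varphi'\|^2+\Big(\frac14-C\eps\Big)\|z'\|^2 .
\]
Hence \eqref{eq:deficit} is non-negative for small $\eps$.
\end{proof}

\subsection{Decay of the energy in one step}

\begin{lemma}\label{lem:decay}
Let $\eps$ be small, $\hat\rho\in\Pt(\R)\cap H^1(\R)$ and $\tau>0$. Every minimizer $\rho^+$ of \eqref{eq:JKO} satisfies
\[
(1+\lambda\tau)^2\,\big(\E(\rho^+)-\E(\bar\rho)\big)\le\E(\hat\rho)-\E(\bar\rho).
\]
\end{lemma}

\begin{proof}
For $s>0$, let $\eta_s$ attain the minimum in
\[
\Phi(s):=\min_\rho\Big[\E(\rho)-\E(\bar\rho)+\frac1{2s}\W^2(\rho,\hat\rho)\Big]\le\E(\hat\rho)-\E(\bar\rho),
\]
with $\eta_\tau=\rho^+$. Lemma \ref{lem:step} gives $\Phi(s)=\E(\eta_s)-\E(\bar\rho)+\frac s2\D(\eta_s)$, so by Proposition \ref{prop:PL}
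\begin{equation}\label{eq:Phi}
(1+\lambda s)\big(\E(\eta_s)-\E(\bar\rho)\big)\le\Phi(s)\le\frac{1+\lambda s}{2\lambda}\,\D(\eta_s).
\end{equation}
Being a concave function of $1/s$, $\Phi$ is locally Lipschitz. It is touched from above at $s$ by $\sigma\mapsto\E(\eta_s)-\E(\bar\rho)+\W^2(\eta_s,\hat\rho)/(2\sigma)$, hence $\Phi'(s)=-\frac12\D(\eta_s)$ almost everywhere. The upper bound in \eqref{eq:Phi} therefore says that $(1+\lambda s)\Phi(s)$ is non-increasing, and so $(1+\lambda\tau)\Phi(\tau)\le\E(\hat\rho)-\E(\bar\rho)$. The lower bound in \eqref{eq:Phi} at $s=\tau$ completes the proof.
\end{proof}

\subsection{Decay along the limit curve}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A minimizer exists by Section \ref{sec:scheme} and is unique by Lemma \ref{lem:norm}. Iterating Lemma \ref{lem:decay}, we have
\[
\E(\rho^\tau(t))-\E(\bar\rho)\le(1+\lambda\tau)^{-2t/\tau}\big(\E(\rho_0)-\E(\bar\rho)\big).
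\]
Since $\E$ is narrowly lower semi-continuous, \eqref{eq:Edecay} follows as $\tau\to0$. Lemma \ref{lem:norm} turns it into \eqref{eq:Ndecay}.
\end{proof}

\begin{remark}\label{rem:sharp}
As for $\eps=0$, translations show that the rate is optimal. Centering a density with barycenter $b$ lowers its energy by $\frac\lambda2b^2$. So $\bar\rho$ is centered, and among the densities with barycenter $b$, the translate $\bar\rho(\cdot-b)$ is the only one of least energy. It also has the least distance $|a-b|$ to $\bar\rho(\cdot-a)$. One step of the scheme therefore maps $\bar\rho(\cdot-a)$ to $\bar\rho(\cdot-a/(1+\lambda\tau))$. The resulting solution is $\rho(t)=\bar\rho(\cdot-ae^{-\lambda t})$, for which $e^{\lambda t}\|\rho(t)-\bar\rho\|_1\to|a|\,\|\bar\rho_x\|_1$ as $t\to\infty$.
\end{remark}

\end{document}
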